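\documentclass[reqno,10pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=1.3in,right=1.3in,top=0.9in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bc}{\mathbf c}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\deln}{\partial_{\mathbf n}}
\newcommand{\HH}{\mathcal H}
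\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\newcommand{\VV}{\mathcal V}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\bL}{\mathbb L}
\newcommand{\sX}{\mathsf X}
\newcommand{\sM}{\mathsf M}
\newcommand{\sG}{\mathsf G}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{\bfseries\Large Convergence to equilibrium for a\\
bulk-surface convective Cahn--Hilliard system:\\[0.5ex]
Optimal decay conditions and a counterexample\\ for integrable velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
We determine how fast the prescribed velocity fields in a bulk-surface convective
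Cahn--Hilliard system with singular analytic potentials have to decay for its solutions to
converge to a single steady state. Knopf, Poiatti, Stange and Yayla proved convergence for
regular velocities whose norm decays monotonically and exponentially.
First, we prove convergence for velocities that are merely square-integrable in space,
under a dyadic summability condition in time. It holds whenever their norm has an integrable
non-increasing majorant. Next, we show that this condition is optimal, already for the
Flory--Huggins potential in a ball. Finally, we show that integrability in time alone is not
sufficient: for suitable admissible data, a spatially smooth, solenoidal and time-integrable
velocity field produces a solution whose $\omega$-limit set contains an arc of steady states.
\end{small}

\begin{footnotesize}
\setcounter{tocdepth}{2}
\tableofcontents
\end{footnotesize}

\setlength\parindent{0ex}
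\setlength\parskip{1ex}

\section{Introduction}

Cahn--Hilliard models with dynamic boundary conditions describe phase separation in a mixture
that interacts with the wall of its container. They allow for a varying contact angle and for
mass transfer between the wall and the interior; see \cite{Wu} for a survey. If the mixture is
also transported by a given flow, one is led to the \textit{bulk-surface convective
Cahn--Hilliard system}
\begin{subequations}\label{CH}
\begin{alignat}{2}
&\partial_t\phi+\Div(\phi\bv)=\Delta\mu,\qquad \mu=-\Delta\phi+F'(\phi)
&&\qquad\text{in }\Om\times(0,\infty),\\
&\partial_t\psi+\Div_\Ga(\psi\bw)=\Delta_\Ga\theta-\beta\deln\mu
&&\qquad\text{on }\Ga\times(0,\infty),\\
&\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\deln\phi
&&\qquad\text{on }\Ga\times(0,\infty),\\
&K\deln\phi=\alpha\psi-\phi,\qquad L\deln\mu=\beta\theta-\mu
&&\qquad\text{on }\Ga\times(0,\infty),\\
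&(\phi,\psi)|_{t=0}=(\phi_0,\psi_0)&&\qquad\text{in }\Om\times\Ga
\end{alignat}
\end{subequations}
of Knopf and Stange \cite{KS24}, whose well-posedness for singular potentials is treated in
\cite{KS25,GKS}. Here $\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded domain with boundary $\Ga$.
The unknowns are the phase fields $\phi,\psi$ and the chemical potentials $\mu,\theta$, and the
velocities $\bv,\bw$ are given. The parameters $K,L$ range over $[0,\infty]$, where $\infty$
stands for a homogeneous Neumann condition. The standard example for $F$ and $G$ is the
Flory--Huggins potential
\[
W_{\log}(r)=\tfrac\Theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\tfrac{\Theta_c}2r^2,
\qquad 0<\Theta<\Theta_c .
\]
With $\chi(K)=1/K$ for $0<K<\infty$ and $\chi(0)=\chi(\infty)=0$, the free energy is
\[
E(\phi,\psi)=\int_\Om\tfrac12|\nabla\phi|^2+F(\phi)\dd x
+\int_\Ga\tfrac12|\nabla_\Ga\psi|^2+G(\psi)+\tfrac{\chi(K)}2(\alpha\psi-\phi)^2\dd\Ga .
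\]
Convection can increase $E$. We measure its strength by
\[
g(t)\coloneqq\big(\norm{\bv(t)}_{L^2(\Om)}^2+\norm{\bw(t)}_{L^2(\Ga)}^2\big)^{1/2}.
\]

\paragraph{Earlier work and main results.}
In the absence of convection, convergence to a single steady state for singular analytic
potentials goes back to Abels and Wilke \cite{AW}; for bulk-surface models see, e.g.,
\cite{LW,Stange}. Grasselli and Poiatti \cite{GP} showed that the regularization of solutions is
not needed if the {\L}ojasiewicz--Simon inequality is used only at suitable ``good'' times.
For a viscous model with convection, the $\omega$-limit set was studied in \cite{CGS}.

The closest result to ours is due to Knopf, Poiatti, Stange and Yayla
\cite[Theorem~5.9]{KPSY}. They prove that solutions of \eqref{CH} converge if the velocities have
some additional regularity and
\begin{equation}\label{OLD}
g\text{ is eventually non-increasing},\qquad \int_0^\infty \mathrm e^{at}g(t)\dd t<\infty
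\quad\text{for some }a>0 .
\end{equation}
In the general theory of forced gradient systems, the customary hypothesis is that of Huang and
Tak\'a\v c \cite{HT} and Chill and Jendoubi \cite{CJ}; see also \cite{JWZ} for a
Cahn--Hilliard--Darcy system. In our notation it reads
\begin{equation}\label{HT}
\int_t^\infty g(s)^2\dd s\le Ct^{-1-2\gamma}\quad\text{for some }\gamma>0\text{ and all }t\ge1 .
\end{equation}
Since $\int_0^\infty g\dd t$ controls the total displacement caused by the flow, it is natural to
ask whether \eqref{OLD} suffices with $a=0$, and whether the monotonicity can then be dropped as
well. The answer to the first question is yes, and the answer to the second is no.

\begin{enumerate}[label=\textbf{(\Roman*)},leftmargin=*,topsep=0ex]
\item \textbf{Convergence to a steady state.}
In Section~\ref{SEC:CONV}, we prove that every weak solution converges if
\begin{equation}\label{DEC}
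\sum_{k=0}^\infty 2^{k/2}\norm{g}_{L^2(2^k,2^{k+1})}<\infty .
\end{equation}
No monotonicity and no additional regularity of the velocities are assumed. Condition
\eqref{DEC} is strictly weaker than each of \eqref{OLD} and \eqref{HT}. It holds if $g$ has an
integrable non-increasing majorant, such as $t^{-1}(\ln t)^{-1-\delta}$ for large $t$, with
$\delta>0$. Under \eqref{HT} we also obtain a rate. The proof takes from \cite{GP} the idea of
working at good times, but selects only one such time in each dyadic interval. This leads to a
recursion for the dissipation, which is summed by a dyadic Cauchy--Schwarz argument familiar from
the {\L}ojasiewicz method (cf.\ \cite{HT,HJ}).

\item \textbf{Optimality of the decay condition.}
In Section~\ref{SEC:OPT}, we take $F=G=W_{\log}$ in a large ball, with arbitrary
$K,L,\alpha,\beta$, and show that no weaker bound on the terms in \eqref{DEC} gives convergence.
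In particular, a non-increasing majorant of $g$ guarantees convergence \emph{if and only if} it
is integrable.

\item \textbf{Non-convergence for integrable velocity fields.}
In Section~\ref{SEC:CEX}, we construct admissible data and a bounded, spatially smooth,
solenoidal velocity field with $\int_0^\infty(1+t)^\nu g(t)\dd t<\infty$ for all $\nu<1/12$,
for which a solution does not converge. Hence, no condition of the form $g\in L^p(0,\infty)$ with
$1\le p\le\infty$ can replace \eqref{DEC}.

Near a degenerate circle of steady states, the system has two slow manifolds at distance of order
$\eps^4$ from each other. By switching between them, the velocity drives the solution around a
loop of diameter of order $\eps$. Each loop costs $O(\eps^4)$ in the $L^1$-norm of $g$ but
shifts the solution along the circle by an amount of order $\eps^2$. This shift is a geometric
phase, as in the theory of swimming at low Reynolds number \cite{SW}. Non-convergent solutions of
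parabolic equations were previously obtained from prescribed dynamics on invariant manifolds in
\cite{PR}, for a nonlinearity that is not analytic. We know of no earlier example with an
analytic energy and a time-integrable perturbation.

The example uses a planar domain with four holes, $K=\alpha=0$, and a specially designed analytic
potential $G$. We do not decide whether integrability suffices in the particular case
$F=G=W_{\log}$.
\end{enumerate}

\section{Notation, assumptions, and preliminaries}

\subsection{Notation}

\begin{enumerate}[label=\textbf{(N\arabic*)},leftmargin=*]
\item We set $\LL^p=L^p(\Om)\times L^p(\Ga)$ and define $\HH^s$ and $\WW^{s,p}$ in the same way.
The components of a pair $\eta$ are $\eta_\Om$ and $\eta_\Ga$. We abbreviate $u=(\phi,\psi)$,
$\bmu=(\mu,\theta)$ and $W^{(j)}(u)=(F^{(j)}(\phi),G^{(j)}(\psi))$. Products and inequalities
between pairs are meant componentwise.

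\item Let $\HH^1_{L,\beta}=\HH^1$ if $L>0$ and
$\HH^1_{0,\beta}=\{\eta\in\HH^1:\eta_\Om=\beta\eta_\Ga\text{ on }\Ga\}$. We write
\[
(\eta,\zeta)_{L,\beta}=\int_\Om\nabla\eta_\Om\cdot\nabla\zeta_\Om\dd x
+\int_\Ga\nabla_\Ga\eta_\Ga\cdot\nabla_\Ga\zeta_\Ga
+\chi(L)(\beta\eta_\Ga-\eta_\Om)(\beta\zeta_\Ga-\zeta_\Om)\dd\Ga ,
\]
and $\norm\cdot_{L,\beta}$ is the associated seminorm. The same notation is used with $K,\alpha$
in place of $L,\beta$. Duality pairings extend the inner product of $\LL^2$.
\end{enumerate}

\subsection{Assumptions}

The following assumptions are in force throughout.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item\label{A1} $\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^{2,1}$. Moreover,
$K,L\in[0,\infty]$, $\alpha\in[-1,1]$, $\beta\in\R$ and $\alpha\beta|\Om|+|\Ga|\ne0$.
\item\label{A2} $F=F_1+F_2$ and $G=G_1+G_2$. The functions $F_1,G_1\in C([-1,1])$ are real
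analytic and uniformly convex on $(-1,1)$, vanish at $0$ together with their derivatives, and
satisfy $F_1'(r),G_1'(r)\to\pm\infty$ as $r\to\pm1$ and
$|F_1'(\alpha r)|\le C(1+|G_1'(r)|)$. The functions $F_2,G_2$ are real analytic on $\R$ with
Lipschitz continuous derivatives.
\item\label{A3} $\bv$ is solenoidal with $\bv\cdot\mathbf n=0$ on $\Ga$, $\bw$ is tangential, and
$g\in L^2(0,\infty)$.
\end{enumerate}
An initial datum $u_0\in\HH^1_{K,\alpha}$ with $|u_0|\le1$ is called \emph{admissible} if the
following holds. For $L=\infty$, the means of $\phi_0$ and $\psi_0$ lie in $(-1,1)$. For
$L<\infty$, both $m$ and $\beta m$ lie in $(-1,1)$, where
$m=(\beta\int_\Om\phi_0+\int_\Ga\psi_0)/(\beta^2|\Om|+|\Ga|)$.

\subsection{Preliminaries}

\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=*]
\item\label{P1} Let $B$ be the self-adjoint operator in $\LL^2$ given by the form
$(\cdot,\cdot)_{K,\alpha}$ on $\HH^1_{K,\alpha}$. It has compact resolvent, and
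$Bu=(-\Delta\phi,-\Delta_\Ga\psi+\alpha\deln\phi)$. By elliptic regularity (see
\cite[Theorem~3.3]{KL}), $D(B)\subset\HH^2$ and the graph norm is equivalent to the $\HH^2$-norm.

\item\label{P2} The space $\NN=\{\eta\in\HH^1_{L,\beta}:\norm\eta_{L,\beta}=0\}$ consists of
locally constant pairs and is finite-dimensional. Let $P$ be the orthogonal projection of $\LL^2$
onto $\NN^\perp$. Rellich's theorem gives
$\norm{P\eta}_{\LL^2}\le C\norm\eta_{L,\beta}$ for $\eta\in\HH^1_{L,\beta}$.

\item A \emph{steady state} is a pair $u_*\in D(B)$ with $\norm{u_*}_{\LL^\infty}<1$ and
$Bu_*+W'(u_*)\in\NN$.
\end{enumerate}

\begin{definition}[Weak solution]\label{DEF}
A pair $(u,\bmu)$ is a \textbf{weak solution} of \eqref{CH} if the following properties hold.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*,topsep=0ex]
\item $u\in C([0,\infty);\LL^2)\cap L^\infty(0,\infty;\HH^1_{K,\alpha})\cap
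H^1_{\rm loc}([0,\infty);(\HH^1_{L,\beta})')$, $|u|<1$ a.e., $u(0)=(\phi_0,\psi_0)$, and
$\bmu\in L^2_{\rm loc}([0,\infty);\HH^1_{L,\beta})$. Moreover,
\[
\sup_{t\ge0}\int_t^{t+1}N(s)^2\dd s<\infty,\qquad
N\coloneqq\norm u_{\WW^{2,6}}+\norm{W'(u)}_{\LL^6}+\norm{\bmu}_{\HH^1}.
\]
\item For a.e.\ $t$, we have $u\in D(B)$, $\bmu=Bu+W'(u)$ and, for all $\eta\in\HH^1_{L,\beta}$,
\begin{equation}\label{WF}
\langle\partial_tu,\eta\rangle+(\bmu,\eta)_{L,\beta}
=\int_\Om\phi\bv\cdot\nabla\eta_\Om\dd x+\int_\Ga\psi\bw\cdot\nabla_\Ga\eta_\Ga\dd\Ga .
\end{equation}
\item For all $s$ in a set $I\subset[0,\infty)$ of full measure with $0\in I$, and all $t\ge s$,
\[
E(u(t))+\int_s^t\norm\bmu_{L,\beta}^2\le E(u(s))
+\int_s^t\Big(\int_\Om\phi\bv\cdot\nabla\mu+\int_\Ga\psi\bw\cdot\nabla_\Ga\theta\Big).
\]
\end{enumerate}
\end{definition}

Testing \eqref{WF} with elements of $\NN$ gives the conservation of mass in the form
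$u(t)-u(0)\in\NN^\perp$. We recall the following facts from
\cite[Proposition~3.3 and Theorem~3.4]{KPSY}; the first two rest on \cite{KS25,GKS}.

\begin{proposition}\label{PROP:EX}
Every admissible initial datum gives rise to a weak solution, which is unique if $\bv$ and $\bw$
vanish. If the velocities satisfy the regularity assumption \textnormal{(D3)} of \cite{KPSY},
then $N\in L^\infty(1,\infty)$.
\end{proposition}

For example, (D3) holds if both fields are solenoidal and bounded in time with values in $H^1$,
and $\bv|_\Ga=\bw$. Our convergence proof uses only Definition~\ref{DEF}. In particular, it does
not require $\Ga$ to be connected.

\begin{lemma}[{\L}ojasiewicz--Simon inequality]\label{LEM:LS}
For every steady state $u_*$ there are $\varpi\in(0,\frac12)$ and $b,C>0$ such that
\[
|E(u)-E(u_*)|^{1-\varpi}\le C\norm{P(Bu+W'(u))}_{\LL^2}
\]
for all $u\in D(B)$ with $u-u_*\in\NN^\perp$ and $\norm{u-u_*}_{\HH^2}<b$.
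\end{lemma}

\begin{proof}
We use the abstract inequality \cite[Theorem~2]{FM}. For Hilbert spaces $X\subset\widetilde X$
with dense continuous embedding, it yields an estimate of this form near a critical point of any
functional on $X$ whose $\widetilde X$-gradient is a real analytic map into $\widetilde X$ with a
Fredholm derivative of index zero at that point. Take $X=D(B)\cap\NN^\perp$ and
$\widetilde X=\NN^\perp$. The gradient of $y\mapsto E(u_*+y)$ is $P(B(u_*+y)+W'(u_*+y))$. It is
analytic near $0$ since $\HH^2\subset\LL^\infty$ and $\norm{u_*}_{\LL^\infty}<1$. Its derivative
at $0$ is the composition of the inclusion $X\subset D(B)$, of $B+W''(u_*)$, and of $P$. These
are Fredholm operators of indices $-\dim\NN$, $0$ and $\dim\NN$.
\end{proof}

\section{Convergence to a steady state}\label{SEC:CONV}

We begin with a compactness lemma, which replaces the regularization of the solution.

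\begin{lemma}\label{LEM:COMP}
Let $u_k\in D(B)$ satisfy $|u_k|<1$ a.e.\ and $\bmu_k\coloneqq Bu_k+W'(u_k)\in\HH^1_{L,\beta}$.
Suppose that $\norm{u_k}_{\WW^{2,6}}+\norm{W'(u_k)}_{\LL^6}+\norm{\bmu_k}_{\HH^1}$ is bounded.
Then a subsequence of $(u_k)$ converges in $\HH^2$ to some $u_*\in\WW^{2,6}$. If
$\norm{\bmu_k}_{L,\beta}\to0$, then $u_*$ is a steady state.
\end{lemma}

\begin{proof}
Along a subsequence, $u_k\to u_*$ uniformly and weakly in $\WW^{2,6}$, while $\bmu_k\to\bmu_*$ in
$\LL^2$ and weakly in $\HH^1$. By Fatou's lemma, $|u_*|<1$ a.e., and by Vitali's theorem,
$W'(u_k)\to W'(u_*)$ in $\LL^2$. Hence $Bu_k$ converges in $\LL^2$. By \ref{P1}, $u_k\to u_*$ in
$\HH^2$ and $Bu_*+W'(u_*)=\bmu_*$.

If $\norm{\bmu_k}_{L,\beta}\to0$, then $\bmu_*\in\NN$, and it remains to prove
$\norm{u_*}_{\LL^\infty}<1$. As $\phi_*\in W^{2,6}(\Om)\subset C^1(\overline\Om)$, the function
$f=-\Delta_\Ga\psi_*+G'(\psi_*)=\theta_*-\alpha\deln\phi_*$ is bounded. Choose $r\in(0,1)$ with
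$\pm G'(\pm s)>\norm f_{L^\infty}$ for $s\in(r,1)$. Testing with $(\pm\psi_*-r)_+$ gives
$|\psi_*|\le r$. Now choose $r'\in(r,1)$ with $\pm F'(\pm s)>|\mu_*|$ for $s\in(r',1)$. The pair
$((\phi_*-r')_+,0)$ belongs to $\HH^1_{K,\alpha}$, also for $K=0$. If we test the equation with
it, the boundary term $\chi(K)\int_\Ga(\phi_*-\alpha\psi_*)(\phi_*-r')_+$ is non-negative. Thus
$\phi_*\le r'$, and likewise $\phi_*\ge-r'$.
\end{proof}

For a weak solution, we set
\[
\DD(t)\coloneqq\norm{\bmu(t)}_{L,\beta},\qquad
D_k\coloneqq\int_{2^k}^\infty\DD^2\dd t,\qquad
\Lambda_k\coloneqq\int_{2^k}^\infty g^2\dd t .
\]

\begin{lemma}\label{LEM:DYAD}
For every weak solution, $\DD\in L^2(0,\infty)$, and there are $E_*\in\R$,
$\varpi\in(0,\frac12)$, $C>0$ and times $s_k\in(2^k,2^{k+1})$ with the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*,topsep=0ex]
\item $\limsup_{t\to\infty}E(u(t))\le E_*$.
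\item The sequence $(u(s_k))$ is precompact in $\HH^2$. Its limit points are steady states in
$\WW^{2,6}$ with energy $E_*$.
\item For all large $k$, we have $D_{k+1}\le C(2^{-k}D_k)^{1/(2-2\varpi)}+\Lambda_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|u|\le1$, the convective terms in the energy inequality are bounded by
$g\DD\le\frac12g^2+\frac12\DD^2$. Hence
\[
E(u(t))+\frac12\int_s^t\DD^2\le E(u(s))+\frac12\int_s^\infty g^2
\qquad\text{for }s\in I,\ t\ge s .
\]
As $E$ is bounded from below, $\DD\in L^2(0,\infty)$. We also obtain (a) with
$E_*\coloneqq\liminf_{I\ni s\to\infty}E(u(s))$, so that $E(u(s))\to E_*$ along $I$. Letting
$t\to\infty$ in $I$, we find
\begin{equation}\label{TAIL}
\int_s^\infty\DD^2\le2\big(E(u(s))-E_*\big)+\int_s^\infty g^2\qquad\text{for }s\in I .
\end{equation}
By Chebyshev's inequality, there is a constant $M$ such that each of the sets $\{N>M\}$ and
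$\{\DD^2>3\cdot2^{-k}D_k\}$ fills at most one third of $(2^k,2^{k+1})$. We can therefore choose
$s_k\in I\cap(2^k,2^{k+1})$ at which Definition~\ref{DEF}(ii) holds, $|u(s_k)|<1$ a.e., and
\begin{equation}\label{GOOD}
N(s_k)\le M,\qquad\DD(s_k)^2\le3\cdot2^{-k}D_k .
\end{equation}
Now (b) follows from Lemma~\ref{LEM:COMP}. The set of limit points is compact in $\HH^2$, so
finitely many of the balls from Lemma~\ref{LEM:LS} cover it. They contain $u(s_k)$ for all large
$k$. Let $\varpi$ be the smallest of the corresponding exponents. Conservation of mass and
\ref{P2} give $|E(u(s_k))-E_*|^{1-\varpi}\le C\DD(s_k)$ for large $k$. Together with \eqref{TAIL}
and \eqref{GOOD}, this proves (c).
\end{proof}

\begin{theorem}[Convergence to an equilibrium]\label{THM:CONV}
Suppose that \ref{A1}--\ref{A3} and \eqref{DEC} hold. Then, for every weak solution, there is a
steady state $u_\infty$ such that
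\[
\lim_{t\to\infty}\norm{u(t)-u_\infty}_{\HH^1}=0,\qquad
\int_0^\infty\norm{\partial_tu}_{(\HH^1_{L,\beta})'}+\norm\bmu_{L,\beta}\dd t<\infty .
\]
If $N\in L^\infty(1,\infty)$, in particular under assumption \textnormal{(D3)} of \cite{KPSY},
the convergence takes place in $\HH^2$. If \eqref{HT} holds and $\varpi$ is an exponent for
$u_\infty$ as in Lemma~\ref{LEM:LS}, then
\begin{equation}\label{RATE}
\norm{u(t)-u_\infty}_{(\HH^1_{L,\beta})'}\le Ct^{-\min\{\gamma,\;\varpi/(1-2\varpi)\}}
\qquad\text{for }t\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
Put $a_k=(2^kD_k)^{1/2}$ and $b_k=(2^k\Lambda_k)^{1/2}$, and let $c_k$ be the $k$-th term in
\eqref{DEC}. Since $b_k\le\sum_{j\ge k}2^{(k-j)/2}c_j$, we have $\sum_kb_k<\infty$. Let
$p=1/(2-2\varpi)\in(\frac12,1)$, and note that $(p-\frac12)/(1-p)=\varpi/(1-2\varpi)$. For any
$q\in(0,1)$ and all large $k$, Lemma~\ref{LEM:DYAD}(c) and Young's inequality yield
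\begin{equation}\label{REC}
a_{k+1}\le C2^{-k(p-1/2)}a_k^p+\sqrt2\,b_k
\le q\,a_k+C_q2^{-k\varpi/(1-2\varpi)}+\sqrt2\,b_k .
\end{equation}
Summing over $k$ and absorbing the first term, we obtain $\sum_ka_k<\infty$. By \eqref{WF} and
the Cauchy--Schwarz inequality,
\begin{equation}\label{LEN}
\int_{2^k}^{2^{k+1}}\norm{\partial_tu}_{(\HH^1_{L,\beta})'}\dd t
\le C\int_{2^k}^{2^{k+1}}(\DD+g)\dd t\le C(a_k+b_k).
\end{equation}
This proves the asserted integrability, and $u(t)$ converges in $(\HH^1_{L,\beta})'$ to some
$u_\infty$. By Lemma~\ref{LEM:DYAD}(b), $u_\infty$ is a steady state with energy $E_*$.

Being bounded in $\HH^1$, $u(t)$ converges to $u_\infty$ weakly in $\HH^1$ and strongly in
$\LL^2$. Hence the integrals of $F(\phi(t))$ and $G(\psi(t))$ converge, and
Lemma~\ref{LEM:DYAD}(a) gives $\limsup\norm{u(t)}_{K,\alpha}\le\norm{u_\infty}_{K,\alpha}$. This
implies strong convergence in $\HH^1$. If $N\in L^\infty(1,\infty)$, Lemma~\ref{LEM:COMP} shows
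that $u(t)$ lies in a fixed compact subset of $\HH^2$ for a.e.\ $t\ge1$. By continuity in
$\LL^2$, this is true for all $t\ge1$, so $u(t)\to u_\infty$ in $\HH^2$.

Finally, as $u_\infty$ is the only limit point of $(u(s_k))$, its exponent $\varpi$ may be used in
\eqref{REC}. Under \eqref{HT}, we have $b_k\le C2^{-k\gamma}$. Let $\lambda$ be the minimum in
\eqref{RATE} and take $q=2^{-\lambda-1}$. Then \eqref{REC} gives $a_k\le C2^{-k\lambda}$ by
induction, and \eqref{RATE} follows by summing \eqref{LEN}.
\end{proof}

\begin{corollary}\label{COR}
Condition \eqref{DEC}, and hence the conclusion of Theorem~\ref{THM:CONV}, holds in each of the
following cases:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*,topsep=0ex]
\item $g(t)\le h(t)$ for large $t$, where $h$ is non-increasing and integrable;
\item $\int_0^\infty\rho g^2\dd t<\infty$, where $\rho>0$ is non-decreasing and $1/\rho$ is
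integrable.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), $c_k\le2^kh(2^k)\le2\int_{2^{k-1}}^{2^k}h$ for large $k$. In case (b),
\[
2c_k\le\frac{2^k}{\rho(2^k)}+\int_{2^k}^{2^{k+1}}\rho g^2
\le2\int_{2^{k-1}}^{2^k}\frac1\rho+\int_{2^k}^{2^{k+1}}\rho g^2 .\qedhere
\]
\end{proof}

\section{Optimality of the decay condition}\label{SEC:OPT}

In this section, $F=G=W_{\log}$ and $\Om$ is the ball of radius $R$ about the origin. The
parameters $0<\Theta<\Theta_c$, $K,L\in[0,\infty]$, $\alpha\in[-1,1]$ and $\beta\in\R$ are
arbitrary. For large $R$, \ref{A1} and \ref{A2} hold. Let $O_\vt$ be the rotation by the angle
$\vt$ in the $(x_1,x_2)$-plane.

\begin{lemma}\label{LEM:ODD}
If $R$ is large, there is an admissible steady state $u_*\in\WW^{2,6}$ for which
$\vt\mapsto u_*\circ O_\vt$ is not constant.
\end{lemma}

\begin{proof}
For large $R$ there is $\zeta\in C_c^\infty(\Om)$, odd in $x_1$, with
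$\norm{\nabla\zeta}_{L^2}^2<(\Theta_c-\Theta)\norm\zeta_{L^2}^2$. For small $\eps>0$, the datum
$u_0=(\eps\zeta,0)$ is admissible and $E(u_0)<0=E(0)$. The solution with vanishing velocities
stays odd in $x_1$ by uniqueness. By Theorem~\ref{THM:CONV}, it converges to a steady state
$u_*\in\WW^{2,6}$, which is odd in $x_1$ and has negative energy. A function that is odd in $x_1$
and invariant under all $O_\vt$ vanishes, whereas $u_*\ne0$.
\end{proof}

\begin{theorem}[Optimality]\label{THM:OPT}
Let $R$ be large. Each of the following constraints is met by a pair of spatially smooth
solenoidal velocity fields, satisfying \ref{A3} and \textnormal{(D3)} of \cite{KPSY}, for which
some weak solution does not converge in $\LL^2$:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*,topsep=0ex]
\item $g$ is non-increasing and $g\le h$, for a given non-increasing, non-integrable function
$h:[0,\infty)\to[0,\infty)$;
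\item $\int_0^\infty\rho g^2\dd t\le1$, for a given non-decreasing $\rho:[0,\infty)\to(0,\infty)$
with $\int_0^\infty\rho^{-1}\dd t=\infty$;
\item $2^{k/2}\norm g_{L^2(2^k,2^{k+1})}\le c_k$ for all $k\ge0$, for given $c_k\ge0$ with
$\sum_kc_k=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega\in L^2(0,\infty)$ be bounded and non-negative, and put $\vt(t)=\int_0^t\omega$.
Consider the rigid rotation $\bv=\omega(t)(-x_2\mathbf e_1+x_1\mathbf e_2)$, $\bw=\bv|_\Ga$. Then
$g$ is a fixed positive multiple of $\omega$. With $u_*$ from Lemma~\ref{LEM:ODD}, the pair
$u(t)=u_*\circ O_{-\vt(t)}$ is transported by this flow, and its energy and chemical potentials
are constant. It is therefore a weak solution. If $\int_0^\infty g=\infty$, it traverses a
non-constant closed curve infinitely often.

It remains to choose $g$. In case (a), take $g=h/(1+\int_0^th)$. This function is non-increasing,
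bounded by $h$ and not integrable, and $\int_0^\infty g^2\le h(0)$. In case (b), use the same
formula with $h=1/\rho$, so that $\int_0^\infty\rho g^2=\int_0^\infty h(1+\int_0^th)^{-2}\le1$. In
case (c), take $g=2^{-k}\min\{c_k,1\}$ on $[2^k,2^{k+1})$ and $g=0$ on $[0,1)$.
\end{proof}

\begin{remark}
For $\omega=(1+t)^{-1-\gamma}$, the distance of the rotating solution from its limit is of exact
order $t^{-\gamma}$. Thus the exponent $\gamma$ in \eqref{RATE} cannot be improved either.
\end{remark}

\section{Non-convergence for integrable velocity fields}\label{SEC:CEX}

A rigid rotation cannot prevent convergence if $g$ is integrable, so a different mechanism is
needed. We first design a circle of steady states with a four-dimensional kernel. We then
construct a non-convergent approximate orbit on a center manifold. Finally, we turn it into an
exact solution by means of a suitable velocity field.

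\subsection{A circle of degenerate steady states}

Let $\Om\subset\R^2$ be the disc of radius $5$ about the origin, with the closed unit discs about
$(-3,0)$, $(3,0)$, $(0,3)$ and $(0,-3)$ removed. We denote the outer circle by $\Ga_0$ and the
unit circles, in this order, by $\Ga_1,\dots,\Ga_4$. The latter are parametrized by the polar
angle $s$. All pairs of functions below are \emph{symmetric}, that is, even in $x_2$. Thus their
values on $\Ga_4$ are determined by those on $\Ga_3$, where no restriction is imposed.

We take $K=\alpha=0$. Then $\HH^1_{K,\alpha}=H_0^1(\Om)\times H^1(\Ga)$ and
$Bu=(-\Delta\phi,-\psi'')$, where primes on $\Ga$ denote arc length derivatives. The parameter
$\beta>0$ is fixed below, and $L\coloneqq\beta^2$. Then $\NN$ is spanned by $n\coloneqq(\beta,1)$.

\paragraph{The bulk.}
Let $F_1(r)=G_1(r)=\frac12[(1+r)\ln(1+r)+(1-r)\ln(1-r)]$ and $F(r)=F_1(r)-r$. The problem
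$-\Delta\phi_*+F'(\phi_*)=0$, $\phi_*|_\Ga=0$ has the subsolution $0$ and the supersolution
$\tanh1$. Hence it has a smooth solution between them, which is unique by convexity and therefore
symmetric. We have $-\Delta\phi_*\ge0$ in $\Om$, and so, by Hopf's lemma,
\begin{equation}\label{HOPF}
\Delta\phi_*=-1\quad\text{and}\quad\deln\phi_*<0\qquad\text{on }\Ga .
\end{equation}
Let $\varphi_\Om\in H^1_0(\Om)$ solve $(-\Delta+F''(\phi_*))\varphi_\Om=1$. Then
$\int_\Om\varphi_\Om>0$.

\paragraph{The boundary.}
Let $H(r)=\frac25(\mathrm e^{10r}-\mathrm e^{20r})$. For $0<\omega<2$, direct substitution shows
that
\[
\psi^\omega(s)=-\tfrac1{10}\ln\Big(4\omega^{-2}\big(1-\sqrt{1-\omega^2/4}\,\cos\omega s\big)\Big)
\]
solves $\psi''=H(\psi)$. The $2\pi$-periodic solution
\begin{equation}\label{MORSE}
\psi^1(s)=-\tfrac1{10}\ln\big(4-2\sqrt3\cos s\big)
=-\frac{\ln3}{10}+\frac15\sum_{k\ge1}\frac{3^{-k/2}}k\cos ks
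\end{equation}
takes values in $(-\frac14,\frac14)$. The even solution $\partial_\omega\psi^\omega|_{\omega=1}$
of the linearized equation is the sum of $s(\psi^1)'(s)$ and a periodic function, so it is not
periodic. Hence $-\partial_s^2+H'(\psi^1)$ is invertible on even periodic functions.

Set $r_0=0.4$, $r_1=0.5$, $r_2=0.6$ and $I_k=\int_0^{2\pi}\cos^ks\dd s$. For parameters
$\gamma_0\in(0,\frac1{25})$ and $\gamma_1\in\R$, we consider smooth functions $G$ on
$[-\frac34,\frac34]$ such that $G'$ is close to $H$ in $C^3([-\frac14,\frac14])$ and
\begin{equation}\label{JETS}
\begin{aligned}
G(r_0+y)&=-\tfrac{\gamma_0}2y^2+\tfrac{\gamma_1}6y^3+O(y^4),\\
G(r_j+y)&=-\tfrac{j^2}2y^2+\tfrac{j^2}{72I_8}y^9+\tfrac1{12I_{12}}y^{12}+O(y^{13}),
\qquad j=1,2 .
\end{aligned}
\end{equation}
By the implicit function theorem, $\psi''=G'(\psi)$ has an even $2\pi$-periodic solution $\psi_*$
close to $\psi^1$. The operator $-\partial_s^2+G''(\psi_*)$ remains invertible on even periodic
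functions, and $G''(\psi_*)$ is not constant. The periodic kernel is spanned by $\psi_*'$, since
the odd solutions of the linearized equation form a line. Let $\varphi_3$ be the even periodic
solution of $(-\partial_s^2+G''(\psi_*))\varphi_3=1$.

For $\vt\in\R$, we define symmetric pairs by the following table.
\[
\begin{array}{c|ccccc}
&\Om&\Ga_0&\Ga_1&\Ga_2&\Ga_3\\\hline
u_\vt&\phi_*&r_0&r_1&r_2&\psi_*(s-\vt)\\
T_\vt=\partial_\vt u_\vt&0&0&0&0&-\psi_*'(s-\vt)\\
e_1&0&0&\cos s&0&0\\
e_2&0&0&0&\cos2s&0\\
e_0^\vt&\beta\varphi_\Om&-1/\gamma_0&-1&-1/4&\varphi_3(s-\vt)
\end{array}
\]
Then $Bu_\vt+W'(u_\vt)=0$. On symmetric pairs,
\begin{equation}\label{KER}
\ker\big(B+W''(u_\vt)\big)=\operatorname{span}\{T_\vt,e_1,e_2\},\qquad
\big(B+W''(u_\vt)\big)e_0^\vt=n .
\end{equation}
The pairs $T_\vt,e_1,e_2$ are orthogonal to $n$ in $\LL^2$. We choose $\beta$ so that $e_0^\vt$
is orthogonal to $n$ as well, that is,
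\begin{equation}\label{BETA}
\beta^2\int_\Om\varphi_\Om\dd x=\frac{10\pi}{\gamma_0}+\frac{5\pi}2-2\int_0^{2\pi}\varphi_3\dd s .
\end{equation}
The right-hand side is positive for small $\gamma_0$. We further introduce the number
\[
\kappa\coloneqq\tfrac12\big(W'''(u_\vt),(e_0^\vt)^3\big)_{\LL^2},
\]
which does not depend on $\vt$.

\paragraph{The metric.}
Let $\XX$ be the space of symmetric elements of $(\HH^1)'$ that annihilate $n$. Define $\cA$ on
symmetric pairs in $\HH^1$ by $\langle\cA\eta,\cdot\rangle=(\eta,\cdot)_{L,\beta}$. Its kernel is
$\R n$ and its range is $\XX$. Let $\cS$ be its inverse, with values orthogonal to $n$. We equip
$\XX$ with the inner product $(e,\tilde e)_*=\langle e,\cS\tilde e\rangle$, so that
$\norm e_*=\norm{\cS e}_{L,\beta}$. For smooth $e$, the pair $\zeta=\cS e$ is smooth and
\begin{equation}\label{SOP}
-\Delta\zeta_\Om=e_\Om,\qquad-\zeta_\Ga''+\beta\deln\zeta_\Om=e_\Ga,\qquad
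L\deln\zeta_\Om=\beta\zeta_\Ga-\zeta_\Om .
\end{equation}
Let $\sG(\vt)=(\sG_{ij})_{i,j=0,1,2}$ be the Gram matrix of $T_\vt,e_1,e_2$ in $\XX$, and let
$Q(\vt)$ be the lower right $2\times2$ block of $\sG(\vt)^{-1}$. We put
\[
A=(A_1,A_2),\quad A_i=\sG_{0i}/\sG_{00},\qquad \mathsf w=A_1A_2'-A_2A_1' .
\]

\begin{lemma}\label{LEM:DATA}
One can choose $\gamma_0,\gamma_1$, a potential $G=G_1+G_2$ as above that satisfies \ref{A2}, and
$\vt_*\in\R$ such that
\[
\beta>4,\qquad0<\kappa<\tfrac14,\qquad\mathsf w(\vt_*)\ne0,\qquad Q_{11}(\vt_*)<Q_{22}(\vt_*).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: A smooth potential.} We first take a smooth function $\overline G$ with
\eqref{JETS} and $\overline G{}'=H$ on $[-\frac14,\frac14]$, so that $\psi_*=\psi^1$. For small
$\gamma_0$, \eqref{BETA} gives $\beta>4$. Since $\kappa$ is an affine function of $\gamma_1$ with
non-zero slope, we can arrange $\kappa=\frac1{16}$.

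We have $\sG_{00}^2\mathsf w=\sG_{01}\sG_{02}'-\sG_{02}\sG_{01}'$, where the functions
\[
\sG_{0i}(\vt)=-2\int_{\Ga_3}(\psi^1)'(s-\vt)\,(\cS e_i)_\Ga(s)\dd s,\qquad i=1,2,
\]
are analytic. If $\mathsf w\equiv0$, they are linearly dependent. Then there is
$e=\xi_1e_1+\xi_2e_2\ne0$ such that $\zeta=\cS e$ satisfies
$\int_{\Ga_3}(\psi^1)'(s-\vt)\zeta_\Ga\dd s=0$ for all $\vt$. No Fourier coefficient in
\eqref{MORSE} vanishes, so $\zeta_\Ga$ is constant on $\Ga_3$. By \eqref{SOP}, $\zeta_\Om$ is
harmonic, constant on $\Ga_3$, and satisfies $\deln\zeta_\Om=0$ there. By unique continuation,
$\zeta_\Om$ is constant in $\Om$. Then \eqref{SOP} shows that $\zeta_\Ga$ is constant and $e=0$,
a contradiction. Hence $\mathsf w(\vt_*)\ne0$ for some $\vt_*$.

\textbf{Step 2: An analytic potential.} Approximate $\mathrm e^{r^2}(\overline G-G_1)$ in
$C^{12}([-\frac34,\frac34])$ by a polynomial $\mathsf p$. After adding a small Hermite
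interpolation polynomial, we may assume that the derivatives up to order $12$ agree at
$r_0,r_1,r_2$. Then $G_2=\mathrm e^{-r^2}\mathsf p$ is analytic with bounded second derivative, and
$G=G_1+G_2$ satisfies \ref{A2} and \eqref{JETS}. The functions $\psi_*,\varphi_3\in C^2$, and with
them the numbers $\beta$, $\kappa$ and $\mathsf w(\vt_*)$, depend continuously on $G$. So the first
three assertions persist if the approximation is close enough.

\textbf{Step 3: The matrix $Q$.} The entry $Q_{jj}$ is the maximum of $\xi_j^2$ over all
$e=\xi_0T_\vt+\xi_1e_1+\xi_2e_2$ with $\norm e_*\le1$. Since $L=\beta^2$, we have
$\norm{e_1}_{L,\beta}^2=2\pi$. Thus $\pi|\xi_1|=|(e,e_1)_{\LL^2}|\le\sqrt{2\pi}\,\norm e_*$, and
$Q_{11}\le2/\pi$. With $\zeta=\cS e_2$, integration by parts gives
\[
\norm{e_2}_*^2=-\frac12\int_{\Ga_2}\sin(2s)\,\zeta_\Ga'\dd s\le\frac{\sqrt\pi}2\norm{e_2}_* .
\]
Therefore $Q_{22}\ge\norm{e_2}_*^{-2}\ge4/\pi$.
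\end{proof}

We fix these data and write $u_*=u_{\vt_*}$. Since $|\Om|=21\pi$ and $|\Ga|=18\pi$, the mean $m$
of $u_*$ satisfies $|m|\le\beta|m|\le\tanh1+|\Ga|/(\beta|\Om|)<1$. Hence $u_*$ is admissible.

\subsection{Reduction to a center manifold}

Let $\VV=\XX\cap(H_0^1(\Om)\times H^1(\Ga))$ and $\ZZ=\VV\cap\HH^3$. For $u\in u_*+\ZZ$ near
$u_*$, the gradient of $E$ with respect to $(\cdot,\cdot)_*$ is
\[
\nabla E(u)=\cA\big(Bu+W'(u)\big).
\]
Its linearization $\bL=\cA(B+W''(u_*))$ at $u_*$ is the operator in $\XX$ associated with the form
$(y,\tilde y)_{0,0}+(W''(u_*)y,\tilde y)_{\LL^2}$ on $\VV$. The space $\VV$ is dense and compactly
embedded in $\XX$. The form is closed and bounded from below, because
$\norm y_{\LL^2}^2\le C\norm y_*\norm y_{\HH^1}$. Hence $\bL$ is self-adjoint and bounded from
below, and it has compact resolvent. The equation $\bL y=e$ means $(B+W''(u_*))y\in\cS e+\R n$,
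so $D(\bL)=\ZZ$ by elliptic regularity. By \eqref{KER} and \eqref{BETA},
\[
\KK\coloneqq\ker\bL=\operatorname{span}\{T_{\vt_*},e_1,e_2,e_0^{\vt_*}\}.
\]
Let $\Pi$ be the orthogonal projection of $\XX$ onto $\KK$. The remainder
\begin{equation}\label{REM}
\nabla E(u_*+y)-\bL y=\cA\big(W'(u_*+y)-W'(u_*)-W''(u_*)y\big)
\end{equation}
is a smooth map from a neighborhood of $0$ in $\VV\cap\HH^2$ to $\XX$, since $\HH^2$ is an
algebra. It vanishes at $0$ together with its derivative.

The next lemma shows that convection acts on every direction of $\KK$.

\begin{lemma}\label{LEM:CTRL}
There are solenoidal fields $\bv_1,\dots,\bv_4\in C_c^\infty(\Om;\R^2)$ such that
\[
\langle\BB(u)\bc,\eta\rangle\coloneqq\sum_{i=1}^4c_i\int_\Om\phi\,\bv_i\cdot\nabla\eta_\Om\dd x
\]
defines a linear map $\BB(u):\R^4\to\XX$ for every symmetric $u\in\LL^2$, and
$\Pi\BB(u_*):\R^4\to\KK$ is invertible.
\end{lemma}

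\begin{proof}
We consider the fields $\nabla^\perp\varsigma$ with $\varsigma\in C_c^\infty(\Om)$ odd in $x_2$.
They give rise to elements of $\XX$. It suffices to show that $e\in\KK$ vanishes if $\zeta=\cS e$
satisfies $\int_\Om\phi_*\nabla^\perp\varsigma\cdot\nabla\zeta_\Om=0$ for all such $\varsigma$.
The function $\det(\nabla\phi_*,\nabla\zeta_\Om)$ is odd in $x_2$, so it vanishes identically
after an integration by parts.

By \eqref{HOPF}, the level curves of $\phi_*$ foliate a collar of each boundary circle. On this
collar, $\zeta_\Om=j(\phi_*)$ for a smooth function $j$. Since $\Delta\zeta_\Om=-e_\Om$ vanishes
on $\Ga$, \eqref{HOPF} gives $j''(0)(\deln\phi_*)^2=j'(0)$. So $j'(0)=0$, or $\deln\phi_*$ is
constant on the circle. In both cases, $\zeta_\Om$ and $\deln\zeta_\Om=j'(0)\deln\phi_*$ are
constant on the circle. By \eqref{SOP}, $e_\Ga$ is locally constant.

Write $e=\xi_0T_{\vt_*}+\xi_1e_1+\xi_2e_2+ze_0^{\vt_*}$. Looking at $\Ga_1$ and $\Ga_2$, we get
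$\xi_1=\xi_2=0$. On $\Ga_3$, \eqref{KER} gives $G''(\psi_*(s-\vt_*))\,e_\Ga=z$. As $G''(\psi_*)$
is not constant, $e_\Ga=0$ on $\Ga_3$ and $z=0$. Hence also $\xi_0=0$.
\end{proof}

We now apply the center manifold theorem in Hilbert spaces
\cite[Chapter~2, Theorems~2.9 and~2.20]{HI}. Its spectral and resolvent hypotheses hold for every
self-adjoint operator with compact resolvent, and the nonlinearity \eqref{REM} is smooth from
$D(\bL)$ to $\XX$ and of second order at $0$. The theorem provides a $C^{20}$-map $h$ from a
neighborhood of $0$ in $\KK$ to $\ZZ\cap\ker\Pi$, with $h(0)=0$ and $Dh(0)=0$, such that the
manifold $\{u_*+k+h(k)\}$ is locally invariant under $\partial_tu=-\nabla E(u)$. Thus $\nabla E$ is
tangent to this manifold.

For $p=(\vt,a,b)\in\R\times\R^2\times\R$ near $p_*=(\vt_*,0,0)$, we define
\begin{gather*}
U(p)=u_\vt+a_1e_1+a_2e_2+b\,e_0^\vt\in u_*+\ZZ,\\
k(p)=\Pi(U(p)-u_*),\qquad\Psi(p)=u_*+k(p)+h(k(p)).
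\end{gather*}
Since $DU(p_*)$ is an isomorphism onto $\KK$, the map $\Psi$ parametrizes the center manifold. Let
$f=E\circ\Psi$, and let $\sM(p)$ be the Gram matrix of the partial derivatives of $\Psi$ in $\XX$.
Tangency of $\nabla E$ means that
\begin{equation}\label{RED}
\nabla E(\Psi(p))=-D\Psi(p)\sX(p),\qquad\text{where }\sX\coloneqq-\sM^{-1}\nabla_pf .
\end{equation}
From now on we use the scaling
\begin{equation}\label{SCALE}
p=(\vt,\eps\xi,\eps^4z),
\end{equation}
where $\vt$ lies in a small fixed neighborhood of $\vt_*$, $(\xi,z)$ ranges over a bounded set,
and $|\eps|$ is small.

\begin{lemma}\label{LEM:NF}
There are $C^3$-functions $R_1$ (with values in $\ZZ$) and $R_2$ of $(\eps,\vt,\xi,z)$, defined
also for $\eps=0$, such that
\[
\Psi(p)=U(p)+\eps^8R_1,\qquad f(p)=E(u_*)+\eps^{12}f_0(\xi,z)+\eps^{13}R_2,
\]
where
\[
f_0(\xi,z)=\frac\kappa3z^3-\frac z8\big(\xi_1^8+\xi_2^8\big)
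+\frac1{12}\big(\xi_1^{12}+\xi_2^{12}\big).
\]
\end{lemma}

\begin{proof}
Let $y=U(p)-u_\vt$. It is $O(\eps)$ on $\Ga_1\cup\Ga_2$ and $O(\eps^4)$ elsewhere. By \eqref{KER}
and \eqref{JETS}, $BU+W'(U)=\eps^4zn+O(\eps^8)$ in $\HH^1$. As $\cA n=0$, it follows that
$\norm{\nabla E(U)}_*=O(\eps^8)$.

We next expand $E(u_\vt+y)$ about $u_\vt$, where $E(u_\vt)=E(u_*)$. The linear term vanishes, and
so does the quadratic term $\frac12(\eps^4zn,y)_{\LL^2}$. The cubic term equals
$\frac\kappa3\eps^{12}z^3$. Outside $\Ga_1\cup\Ga_2$, all further terms are $O(\eps^{16})$. On
$\Ga_j$, $j=1,2$, we have $y=\eps\xi_j\cos js-\eps^4z/j^2$. Since $I_9=0$,
\[
\int_{\Ga_j}y^9\dd s=-\frac{9I_8}{j^2}\eps^{12}z\xi_j^8+O(\eps^{15}),\qquad
\int_{\Ga_j}y^{12}\dd s=I_{12}\eps^{12}\xi_j^{12}+O(\eps^{15}).
\]
In view of \eqref{JETS}, we obtain $E(U)=E(u_*)+\eps^{12}f_0+O(\eps^{13})$.

The difference $\Xi=\Psi-U$ lies in $\ZZ\cap\ker\Pi$. By \eqref{REM},
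$\nabla E(\Psi)=\bL\Xi+\nabla E(U)+\varrho$ with $\norm\varrho_*\le\iota\norm\Xi_{\HH^3}$, where
$\iota$ is as small as we wish for $p$ near $p_*$. Tangency reads
$(1-\Pi)\nabla E(\Psi)=Dh(k)\Pi\nabla E(\Psi)$. Since $\Pi\bL=0$ and $\bL$ is invertible on
$\ker\Pi$, we infer
\[
\norm\Xi_{\HH^3}\le C\norm{\bL\Xi}_*\le C\norm{\nabla E(U)}_*+C\iota\norm\Xi_{\HH^3}.
\]
Hence $\Xi=O(\eps^8)$, and $E(\Psi)-E(U)=(\nabla E(U),\Xi)_*+O(\norm\Xi_{\HH^3}^2)=O(\eps^{16})$.
All quantities are $C^{20}$-functions of $(\eps,\vt,\xi,z)$. So the regularity of $R_1$ and $R_2$
follows from Taylor's formula in $\eps$ with integral remainder.
\end{proof}

\subsection{A non-convergent approximate orbit}

For $\xi\ne0$, the equation $\partial_zf_0=0$ has the two simple roots $z=\pm Z(\xi)$, where
$Z(\xi)=((\xi_1^8+\xi_2^8)/(8\kappa))^{1/2}$. They give rise to the planar vector fields
\[
Y_\pm(\vt,\xi)\coloneqq-Q(\vt)\nabla_\xi f_0\big(\xi,\pm Z(\xi)\big)
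=Q(\vt)\begin{pmatrix}\xi_1^7(\pm Z-\xi_1^4)\\\xi_2^7(\pm Z-\xi_2^4)\end{pmatrix}.
\]

\begin{lemma}\label{LEM:LOOP}
There are two simple closed curves in $\R^2\setminus\{0\}$, one of each orientation, each of which
consists of an arc of an orbit of $Y_+(\vt_*,\cdot)$ followed by an arc of an orbit of
$Y_-(\vt_*,\cdot)$. The two fields are linearly independent at the corners.
\end{lemma}

\begin{proof}
Let $\sigma\in\{\pm1\}$. At $\xi=(1,\sigma)$ we have $Z=(4\kappa)^{-1/2}>1$. Thus
$Y_+=(Z-1)Q\xi$ and $Y_-=-(Z+1)Q\xi$ point in opposite directions. Moreover,
\[
J\coloneqq\det(Y_+,Y_-)=2Z\det Q\;\xi_1^7\xi_2^7(\xi_1^4-\xi_2^4)
\]
near this point, and the derivative of $J$ along $Y_+$ at $(1,\sigma)$ equals
\begin{equation}\label{SIGN}
8\sigma Z(Z-1)\det Q\;(Q_{11}-Q_{22})\ne0 .
\end{equation}
Choose positively oriented coordinates $(x,y)$ centered at $(1,\sigma)$ in which $Y_-=(-1,0)$.
Then the first component of $Y_+$ is positive, and the second is a positive multiple of $J$. The
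orbit of $Y_+$ through the origin is therefore a graph $y=cx^2+O(x^3)$, traversed to the right,
where $c$ has the sign of \eqref{SIGN}. A nearby horizontal line meets it transversally in two
points. This yields a curve as claimed, which is positively oriented exactly if $c>0$. The two
values of $\sigma$ give opposite signs.
\end{proof}

\begin{proposition}\label{PROP:PATH}
For every neighborhood $\mathcal O$ of $p_*$ and every $\iota>0$, there are $\delta>0$ and a
Lipschitz path $p=(\vt,a,b):[0,\infty)\to\mathcal O$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*,topsep=0ex]
\item $(a(t),b(t))\to0$ as $t\to\infty$, and $\vt$ attains every value in
$[\vt_*-\delta,\vt_*+\delta]$ at arbitrarily large times.
\item The residual $r=p'-\sX(p)$ satisfies $|r|\le\iota$, $r(t)\to0$ as $t\to\infty$, and
$\int_0^\infty(1+t)^\nu|r|\dd t<\infty$ for all $\nu<\frac1{12}$.
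\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Two slow manifolds.} Lemma~\ref{LEM:NF} gives
\[
\partial_\vt f=\eps^{13}\partial_\vt R_2,\qquad
\nabla_af=\eps^{11}\nabla_\xi(f_0+\eps R_2),\qquad
\partial_bf=\eps^8\partial_z(f_0+\eps R_2).
\]
In particular, $\sX=O(\eps^8)$. The lemma also gives $\partial_\vt\Psi=T_\vt+O(\eps^4)$ and
$\partial_{a_i}\Psi=e_i+O(\eps^7)$. Hence the upper left $3\times3$ block $\sM'$ of $\sM$ equals
$\sG(\vt)+O(\eps^4)$.

Write $\sX=(\sX^\vt,\sX^a,\sX^b)$. The function $\eps^{-8}\sX^b$ is of class $C^2$ in
$(\eps,\vt,\xi,z)$, and at $\eps=0$ it is a negative multiple of $\partial_zf_0$. For $\xi$ in a
compact annulus containing the curves of Lemma~\ref{LEM:LOOP} in its interior, the implicit
function theorem provides $C^2$-functions $z=Z_\pm(\eps,\vt,\xi)$ on whose graphs $\sX^b=0$, with
$Z_\pm(0,\vt,\xi)=\pm Z(\xi)$. On these graphs, \eqref{RED} reduces to
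\begin{equation}\label{BLOCK}
\sM'\begin{pmatrix}\sX^\vt\\\sX^a\end{pmatrix}
=-\begin{pmatrix}\partial_\vt f\\\nabla_af\end{pmatrix}.
\end{equation}
By a \emph{$\pm$-arc} we mean a path \eqref{SCALE} with $z=Z_\pm(\eps,\vt,\xi)$ that solves
$(\vt,a)'=(\sX^\vt,\sX^a)$. In the slow time $\tau=\eps^{10}t$, this system reads
$\dot\vt=\eps^{-10}\sX^\vt$, $\dot\xi=\eps^{-11}\sX^a$. By \eqref{BLOCK}, its right-hand side is
of class $C^2$ in $(\eps,\vt,\xi)$, including $\eps=0$, and
\begin{equation}\label{SLOW}
\dot\xi=Y_\pm(\vt,\xi)+O(\eps),\qquad\dot\vt=-\eps A(\vt)\cdot\dot\xi+O(\eps^3).
\end{equation}
The second relation is the first row of \eqref{BLOCK}. Along an arc, the residual is $(0,0,b')$
with $b=\eps^4Z_\pm$. So it is $O(\eps^{14})$, and its integral over a bounded interval of slow
time is $O(\eps^4)$.

\textbf{Step 2: One cycle.} Fix one of the curves from Lemma~\ref{LEM:LOOP}, and let $\xi^0$ be
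the initial point of its $Y_+$-arc. Starting from $(\vt_0,\xi^0)$, follow the $+$-system for a
slow time $\tau_+$ and then the $-$-system for a slow time $\tau_-$. For
$(\eps,\vt_0)=(0,\vt_*)$ and suitable $\tau_\pm>0$, the variable $\xi$ returns to $\xi^0$. The
derivatives of its endpoint with respect to $\tau_+$ and $\tau_-$ are the images of $Y_+$ and
$Y_-$ at the switching point under the linearized flow of $Y_-$. They are linearly independent.
By the implicit function theorem, for all $(\eps,\vt_0)$ near $(0,\vt_*)$ we can choose $\tau_\pm$
such that $\xi$ returns \emph{exactly} to $\xi^0$. The signed area
$\mathfrak a=\oint\xi_1\dd\xi_2$ depends continuously on $(\eps,\vt_0)$, so it keeps its sign and
stays away from zero.

By \eqref{SLOW}, $\vt-\vt_0=-\eps A(\vt_0)\cdot(\xi-\xi^0)+O(\eps^2)$ during this cycle. We insert
this into \eqref{SLOW} and use $\oint\dd\xi=0$. The total increment of $\vt$ is then
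\begin{equation}\label{DRIFT}
\eps^2\oint\big(A(\vt_0)\cdot(\xi-\xi^0)\big)\,A'(\vt_0)\cdot\dd\xi+O(\eps^3)
=\eps^2\,\mathsf w(\vt_0)\,\mathfrak a+O(\eps^3).
\end{equation}
At the end of each arc, we move $b$ linearly, in one unit of the time $t$, to its value on the
other graph, keeping $(\vt,a)$ fixed. The residual on these segments is $O(\eps^4)$. So a full
cycle lasts $O(\eps^{-10})$ and contributes $O(\eps^4)$ to $\int|r|\dd t$.

Since $\mathsf w(\vt_*)\ne0$ and both orientations are available, \eqref{DRIFT} shows the
following for all small $\delta$ and $\eps$. For $|\vt_0-\vt_*|\le2\delta$, the cycles of one type
increase $\vt$, and those of the other type decrease $\vt$, by an amount between $\eps^2/C$ and
$C\eps^2$.

\textbf{Step 3: Concatenation.} Start at $\vt=\vt_*$. For $k\ge k_0$, the $k$-th stage uses
$\eps=2^{-k}$ and repeats the cycle that increases $(-1)^k\vt$, until
$(-1)^k(\vt-\vt_*)\ge\delta$ at the end of a cycle. This takes $O(\eps^{-2})$ cycles. We then move
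$(a,b)$ linearly, in one unit of time, to the starting point of the next stage. The residual on
this segment is $O(\eps)$. If $\delta$ is small and $k_0$ is large, the path stays in
$\mathcal O$, with $|\vt-\vt_*|\le2\delta$, and (i) holds.

During stage $k$, we have $|r|\le C2^{-k}$ and $\int|r|\dd t\le C(\eps^{-2}\eps^4+\eps)\le
C2^{-k}$. This stage ends before the time $C2^{12k}$. Since $\sum_k2^{12k\nu-k}<\infty$ for
$\nu<\frac1{12}$, property (ii) follows if $k_0$ is large.
\end{proof}

\subsection{Construction of the velocity field}

\begin{theorem}[Integrability is not sufficient]\label{THM:CEX}
There are a smooth bounded domain $\Om\subset\R^2$, parameters and potentials satisfying \ref{A1}
and \ref{A2}, an admissible initial datum, and velocity fields
\[
\bv(x,t)=\sum_{i=1}^4c_i(t)\bv_i(x),\qquad\bw=\mathbf 0,
\]
with solenoidal $\bv_i\in C_c^\infty(\Om;\R^2)$, such that the following holds. The coefficient
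vector $\bc$ is bounded, tends to zero as $t\to\infty$, and satisfies
\[
\int_0^\infty(1+t)^\nu|\bc(t)|\dd t<\infty\qquad\text{for all }\nu<\tfrac1{12},
\]
but \eqref{CH} has a weak solution $u$ with $\sup_t\norm{u(t)}_{\LL^\infty}<1$ whose
$\omega$-limit set in $\HH^2$ contains a non-trivial arc of steady states.
\end{theorem}

\begin{proof}
We use the data from Lemma~\ref{LEM:DATA} and the fields from Lemma~\ref{LEM:CTRL}. For symmetric
pairs, \eqref{WF} is the equation
\begin{equation}\label{ABS}
\partial_tu+\nabla E(u)=\BB(u)\bc\qquad\text{in }\XX .
\end{equation}

\textbf{Step 1: Elimination of $\bc$.} Let $p$ be a path from Proposition~\ref{PROP:PATH}. We look
for a solution $u=\Psi(p)+y$, where $y$ takes values in $\mathcal Y=\VV\cap\HH^2\cap\ker\Pi$,
equipped with the $\HH^2$-norm. By \eqref{RED}, equation \eqref{ABS} becomes
\begin{gather*}
\partial_ty+\bL y=\BB(u)\bc-\mathcal R(t,y),\\
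\mathcal R(t,y)\coloneqq D\Psi(p)r+\cA\big(W'(\Psi(p)+y)-W'(\Psi(p))-W''(u_*)y\big).
\end{gather*}
The projection of this equation onto $\KK$ is satisfied if we set
\begin{equation}\label{CTRL}
\bc\coloneqq\big(\Pi\BB(u)\big)^{-1}\Pi\mathcal R(t,y),
\end{equation}
which is possible for $u$ near $u_*$ by Lemma~\ref{LEM:CTRL}. It remains to solve
\begin{equation}\label{YEQ}
\partial_ty+\bL y=\mathcal F(t,y)\coloneqq
\big(\BB(u)(\Pi\BB(u))^{-1}\Pi-1\big)\mathcal R(t,y)\in\ker\Pi .
\end{equation}
Given $\ell>0$, we can choose $\rho>0$, $\mathcal O$ and $\iota$ so small that, for $y,\tilde y$
in the closed ball of radius $\rho$ in $\mathcal Y$,
\begin{equation}\label{LIP}
\norm{\mathcal F(t,y)-\mathcal F(t,\tilde y)}_*\le\ell\norm{y-\tilde y}_{\HH^2},\qquad
\norm{\mathcal F(t,0)}_*\le C|r(t)| .
\end{equation}
Indeed, $\BB$ is linear and bounded in $u$. Moreover, $\mathcal R$ is small, and so is its
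Lipschitz constant with respect to $y$, because $W''(\Psi(p)+y)$ is close to $W''(u_*)$ in
$\HH^2$.

\textbf{Step 2: Solution of \eqref{YEQ}.} Let $\Pi_+$ and $\Pi_-$ be the spectral projections of
$\bL$ for the positive and the negative spectrum. The latter has finite rank. Put
$\mathcal G(t)=\mathrm e^{-t\bL}\Pi_+$ for $t>0$ and $\mathcal G(t)=-\mathrm e^{-t\bL}\Pi_-$ for
$t<0$. The spectral theorem and the inequality
$\norm y_{\HH^2}^2\le C\norm y_{\HH^1}\norm y_{\HH^3}$ give, for some $c_0>0$,
\[
\norm{\mathcal G(t)}_{\XX\to\mathcal Y}\le\mathsf k(t)\coloneqq
C\big(1+|t|^{-3/4}\big)\mathrm e^{-c_0|t|}.
\]
Choose $\ell$ with $\ell\int_\R(1+|t|)\mathsf k(t)\dd t\le\frac12$, and then decrease $\iota$ if
necessary. By \eqref{LIP}, the map
\[
y\mapsto\int_0^\infty\mathcal G(\cdot-s)\mathcal F(s,y(s))\dd s
\]
is a contraction of the ball of radius $\rho$ in the space of bounded continuous functions from
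$[0,\infty)$ to $\mathcal Y$. Its fixed point $y$ is a mild solution of \eqref{YEQ}, and
\[
\norm{y(t)}_{\HH^2}\le\int_0^\infty\mathsf k(t-s)
\big(C|r(s)|+\ell\norm{y(s)}_{\HH^2}\big)\dd s .
\]
Taking the upper limit as $t\to\infty$, we see that $y(t)\to0$ in $\HH^2$. The corresponding
inequality also holds for consecutive Picard iterates starting from $0$. Since
$(1+t)^\nu\le(1+|t-s|)(1+s)^\nu$ for $0\le\nu\le1$, induction and Fatou's lemma yield
\[
\int_0^\infty(1+t)^\nu\norm y_{\HH^2}\dd t\le C\int_0^\infty(1+t)^\nu|r|\dd t .
\]
By \eqref{CTRL}, $|\bc|\le C(|r|+\norm y_{\HH^2})$. So $\bc$ has all the asserted properties. We
now regard it as a prescribed function of time.

\textbf{Step 3: Conclusion.} The function $y$ is bounded in $\VV$, and $\mathcal F(\cdot,y)$ is
bounded in $\XX$. By maximal regularity for the self-adjoint operator $\bL$, $y$ is bounded in
$H^1(t,t+1;\XX)\cap L^2(t,t+1;\ZZ)$ uniformly in $t\ge0$. The same is true for $u-u_*$, since $p$
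is Lipschitz continuous. Also, $u$ is continuous in $\HH^2$ and stays close to $u_*$, so it is
uniformly separated from $\pm1$. Hence $u$ and $\bmu=Bu+W'(u)$ satisfy Definition~\ref{DEF}(i),
and \eqref{ABS} gives (ii). Mollification in time shows that $E(u)$ is locally absolutely
continuous with derivative $(\nabla E(u),\partial_tu)_*=\langle\partial_tu,\bmu\rangle$. This
gives (iii), with equality. The datum $u(0)$ is admissible because it has the same mean as $u_*$.

Finally, $\Psi(\vt,0,0)=u_\vt$ by Lemma~\ref{LEM:NF}. Since $(a,b)\to0$ and $y\to0$, we have
$u(t)-u_{\vt(t)}\to0$ in $\HH^2$. By Proposition~\ref{PROP:PATH}(i), the $\omega$-limit set of $u$
contains $\{u_\vt:|\vt-\vt_*|\le\delta\}$. This arc is non-trivial, as $\psi_*$ is not constant.
\end{proof}

\begin{remark}
The velocity fields in Theorem~\ref{THM:CEX} satisfy the regularity assumption (D3) of
\cite{KPSY}, and $g\in L^p(0,\infty)$ for all $p\in[1,\infty]$. Thus \eqref{OLD} with $a=0$
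guarantees convergence by Corollary~\ref{COR}(a), but it no longer does so if the monotonicity of
$g$ is omitted.
\end{remark}

\end{document}
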